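\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Bb}{\mathbf B}
\newcommand{\xb}{\mathbf x}
\newcommand{\ve}{\varepsilon}
\newcommand{\ld}{\lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{Bulk and surface energy of 3D magnetic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a two-term semi-classical formula for the Riesz means of a
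three-dimensional magnetic Schr\"odinger operator with non-vanishing field. It
holds at every energy on the scale of the Landau levels, for every Riesz exponent
$\gamma>0$, on Lipschitz domains, and for Neumann, Robin and Dirichlet conditions.
The first term is the magnetic Weyl term. The second is a surface integral
determined by a model operator in the half-space. For the sum of the Neumann
eigenvalues of a smooth domain strictly below the lowest Landau level, the first
term vanishes and the formula is a theorem of Nasrallah. The range of $\gamma$ is
optimal.
\end{abstract}
\maketitle

\section{Introduction and main result}

\subsection{Introduction}
Filling the levels of a magnetic Schr\"odinger operator up to a given chemical
potential produces the ground state of a gas of free fermions. In the
semi-classical limit, its energy is given to leading order by a volume integral
over the Landau levels \cite{CdV,LSY}. Below the lowest Landau level this integral
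is zero, but a Neumann boundary still carries states. Their energy in three
dimensions was computed by Nasrallah \cite{Na}. She asked whether the restriction
on the energy can be removed, what happens when the boundary has edges or corners,
and what happens under a Robin condition.

This paper answers the three questions. Above the lowest Landau level, the surface
energy is only a correction to the bulk energy, so the latter has to be computed
very accurately. The difficulty is that the three-dimensional bulk spectrum has no
gaps, and its density of states is unbounded at each Landau level.

\subsection{Earlier results}
Let $\Omega\subset\R^3$ be a bounded or an exterior domain with compact Lipschitz
boundary. Let $\sigma$ be the surface measure and $\nu$ the interior normal, which
exists $\sigma$-almost everywhere. We fix $\Ab\in C^\infty(\R^3;\R^3)$, put
$\Bb=\operatorname{curl}\Ab$, and assume as in \cite{Na} that
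\[
 b:=\inf_{\overline\Omega}|\Bb|>0 .
\]
For $h>0$ and $\tau\in L^\infty(\partial\Omega;\R)$, let $\mathcal P_h$ be the
self-adjoint operator in $L^2(\Omega)$ with quadratic form
\begin{equation}\label{form}
 \mathcal Q_h(u)=\int_\Omega|(-ih\nabla+\Ab)u|^2dx+h^{3/2}\int_{\partial\Omega}\tau|u|^2d\sigma,
\end{equation}
defined on all $u\in L^2(\Omega)$ with $(-ih\nabla+\Ab)u\in L^2(\Omega)$. The
Neumann condition is $\tau=0$. We also allow $\tau\equiv\infty$, which means that
$u=0$ on $\partial\Omega$ and the boundary integral is omitted. We write
$x_\pm=\max(\pm x,0)$ and
\[
 \theta(x)=\arcsin\frac{|\Bb(x)\cdot\nu(x)|}{|\Bb(x)|}\in[0,\pi/2],\qquad x\in\partial\Omega .
\]
Let $\mu_1(\xi)<\mu_2(\xi)<\cdots$ be the Neumann eigenvalues of
$-\partial_t^2+(t-\xi)^2$ on $\R_+$. For $\theta\in(0,\pi/2]$, the Neumann operator
$\mathcal L(\theta)=-\partial_s^2-\partial_t^2+(t\cos\theta-s\sin\theta)^2$ on
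$\R\times\R_+$ has discrete spectrum below $1$ (see \cite{FH}). We denote these
eigenvalues by $\zeta_j(\theta)$.

\begin{thm}[Nasrallah \cite{Na}]\label{old}
Let $\partial\Omega$ be smooth, $\tau=0$ and $0\le\Lambda<b$. As $h\to0$,
\begin{equation}\label{old-for}
 \Tr(\mathcal P_h-\Lambda h)_-=\int_{\partial\Omega}|\Bb|^2E\big(\theta,\Lambda|\Bb|^{-1}\big)\,d\sigma+o(1),
\end{equation}
where $E(0,\ld)=\frac1{3\pi^2}\int_0^\infty(\mu_1(\xi)-\ld)_-^{3/2}d\xi$ and
$E(\theta,\ld)=\frac{\sin\theta}{2\pi}\sum_j(\zeta_j(\theta)-\ld)_-$ for $\theta>0$.
\end{thm}

In two dimensions, the number and the energy of the edge states are found in
\cite{Fr,FK}, and Robin conditions are treated in \cite{KN}. Also in two
dimensions, Cornean, Fournais, Frank and Helffer \cite{CFFH} obtain two terms at
all energies for smooth functions of the Dirichlet operator, and for the counting
function in a spectral gap. Surface corrections for a constant field at positive
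temperature are studied in \cite{Ku,MMP}.

In three dimensions, Ivrii \cite{Iv1,Iv2} proves the magnetic Weyl law for the
counting function with very precise remainders. In our scaling, with a smooth
boundary and under non-degeneracy assumptions, the remainder is $O(h^{-1})$. This
is the order of the surface term, which is therefore not identified. Without
magnetic field, Frank and Larson \cite{FL1,FL2} prove two-term asymptotics for Riesz
means of every positive order on Lipschitz domains.

\subsection{Main results}
Fix $\gamma>0$. The statement involves the following quantities.
\begin{itemize}
\item With $L_\gamma=\frac1{2\pi}\int_\R(1-\xi^2)_+^\gamma d\xi$, so that
$L_1=\frac2{3\pi}$, the bulk density is
\[
 W_\gamma(\ld)=\frac{L_\gamma}{2\pi}\sum_{k\ge0}(\ld-2k-1)_+^{\gamma+1/2}.
\]
\item For $\theta\in[0,\pi/2]$ and $\tau\in\R\cup\{\infty\}$, we denote by
$\mathscr P_{\theta,\tau}$ the operator given by \eqref{form} in the half-space
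$\{(r,s,t):t>0\}$, with $h=1$, constant $\tau$, and potential
$(t\cos\theta-s\sin\theta,0,0)$.
\item A tangential translation changes this potential by a constant. Hence the
kernel of $(\mathscr P_{\theta,\tau}-\ld)_-^\gamma$ on the diagonal depends only on
$t$. We call it $\rho_{\theta,\tau}(t;\ld)$ and define the surface density
\begin{equation}\label{def-E}
 E_\gamma(\theta,\ld,\tau)=\int_0^\infty\big(\rho_{\theta,\tau}(t;\ld)-W_\gamma(\ld)\big)\,dt .
\end{equation}
The integral converges absolutely by Lemma~\ref{half}.
\end{itemize}

\begin{thm}\label{main}
Let $\gamma>0$ and let $\chi$ be a real, continuous, compactly supported function
on $\R^3$. As $h\to0$, locally uniformly in $\Lambda\in\R$,
\begin{multline}\label{main-for}
 \Tr\big[\chi(\mathcal P_h-\Lambda h)_-^\gamma\chi\big]
 =h^{\gamma-3/2}\int_\Omega\chi^2|\Bb|^{\gamma+3/2}\,W_\gamma\Big(\frac\Lambda{|\Bb|}\Big)dx\\
 +h^{\gamma-1}\int_{\partial\Omega}\chi^2|\Bb|^{\gamma+1}
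 E_\gamma\Big(\theta,\frac\Lambda{|\Bb|},\frac\tau{|\Bb|^{1/2}}\Big)d\sigma+o(h^{\gamma-1}).
\end{multline}
In particular, if $\Omega$ is bounded, the formula holds with $\chi\equiv1$ for all
$\Lambda\in\R$. If $\Omega$ is an exterior domain, it holds with $\chi\equiv1$ for
$\Lambda<\Lambda_\infty$, provided that for some large $R$ and all small $h$
\begin{equation}\label{ext}
 |\Bb|\ge\Lambda_\infty\ \text{ on }\{|x|>R\},\qquad
 \mathcal Q_h(u)\ge\Lambda_\infty h\|u\|^2\ \text{ for }u\in C_c^\infty(\{|x|>R\}).
\end{equation}
\end{thm}

There is no non-degeneracy assumption. The set where $(2k+1)|\Bb|=\Lambda$ is
arbitrary, and it may be all of $\Omega$.

\begin{cor}\label{cor}
Let $\tau=0$. Formula \eqref{old-for} holds on bounded Lipschitz domains for all
$\Lambda\le b$. It holds on exterior Lipschitz domains satisfying \eqref{ext} for
all $\Lambda\le b$ with $\Lambda<\Lambda_\infty$.
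\end{cor}

\begin{rem}
Exterior domains are treated in \cite{Na} by means of a lower bound of Helffer and
Mohamed \cite{HM}, which gives \eqref{ext} for every $\Lambda_\infty<b$. Thus
Corollary~\ref{cor} contains Theorem~\ref{old}.
\end{rem}

Let $\mathcal N(\Lambda h)$ be the number of eigenvalues of $\mathcal P_h$ not
exceeding $\Lambda h$. The next result shows that Theorem~\ref{main} does not
extend to $\gamma=0$.

\begin{pro}\label{sharp}
Let $\Omega=\{x_1^2+x_2^2<1,\ 0<x_3<1\}$, $\Bb=(0,0,1)$, $\tau\equiv\infty$ and
$\Lambda>1$. There are no constants $C_0,C_1$ such that
$\mathcal N(\Lambda h)=C_0h^{-3/2}+C_1h^{-1}+o(h^{-1})$.
\end{pro}

\subsection{Perspectives}
Two questions are not settled here.
\begin{enumerate}
\item Does \eqref{main-for} persist when $\Bb$ has zeros? Our proof uses $b>0$ to
separate finitely many Landau levels.
\item Which conditions on a smooth domain give a second term for
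$\mathcal N(\Lambda h)$ when $\Lambda>b$?
\end{enumerate}

\subsection{Organization of the paper}
As in \cite{FL1}, we use an interior estimate for the spectral density whose error
is integrable in the distance to the boundary. As in Brown's work on the heat trace
\cite{Br}, we compare $\Omega$ with its tangent half-space at almost every boundary
point. The main step is Proposition~\ref{line}, in which the Green function is
approximated by one-dimensional waves running along a field line. Motion along
field lines and position-dependent length scales are also central in the microlocal
analysis of \cite{Iv1,Iv2}. Our construction is elementary and independent of those
results.

Section~\ref{s2} expresses the spectral density by a contour integral, in the
spirit of Pleijel \cite{Pl}. Section~\ref{s3} deals with the constant field.
Sections~\ref{s4} and~\ref{s5} prove the interior estimate. Sections~\ref{s6}
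and~\ref{s7} concern the half-space and the boundary layer. The results above are
proved in Section~\ref{s8}, and two technical lemmas in the appendices.

\section{The local spectral density}\label{s2}

Scalar products are antilinear in the first entry, $\mathcal B_r(x)$ is an open
ball, and $\langle y\rangle=(1+|y|^2)^{1/2}$. We fix an even function
$\omega\in C_c^\infty((-1,1))$ with $0\le\omega\le1$ and $\omega=1$ on
$[-\frac12,\frac12]$. We write $H_\Ab$ for the differential expression
$(-i\nabla+\Ab)^2$.

Let $U\subset\R^3$ be open and let $H\ge-M$ be self-adjoint in $L^2(U)$. We say
that \emph{$H$ coincides with $H_\Ab$ on} a ball $O\subset U$ if
$C_c^\infty(O)\subset\mathcal D(H)$ and $H=H_\Ab$ on $C_c^\infty(O)$. By elliptic
regularity $\mathcal D(H)\subset H^2_{\rm loc}(O)$, so evaluation at $x\in O$ is
continuous in the graph norm. For $z\notin[-M,\infty)$, the Green function
$g_z\in L^2(U)$ with pole $x$ is defined by
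\[
 \langle g_{\bar z},\psi\rangle=\big((H-z)^{-1}\psi\big)(x),\qquad\psi\in L^2(U).
\]
With $z_0=-M-1$, put
\[
 \mu^x(dE)=(E-z_0)^2\langle g_{z_0},\mathbf 1_{dE}(H)g_{z_0}\rangle,\qquad
 \rho(x;H,\ld)=\int(\ld-E)_+^\gamma\,\mu^x(dE).
\]
The function $\rho$ is the diagonal of the kernel of $(H-\ld)_-^\gamma$. It is
gauge invariant. If it is defined at all $x\in U$, then
$\Tr[\chi(H-\ld)_-^\gamma\chi]=\int\chi^2\rho\,dx$.

Suppose now that $x=0$ and $\Ab(0)=0$. A \emph{parametrix at $z$} is a pair
$(u,r)$ of $L^2$ functions with compact support in $O$ such that
$(H_\Ab-z)u=\delta_0+r$ in the sense of distributions. For small $r_0$, the
function
\begin{equation}\label{Gamma}
 \Gamma(y)=\frac{\omega(|y|/r_0)}{4\pi|y|}
\end{equation}
provides one, because $\Ab\cdot\nabla\Gamma=O(|y|^{-1})$. We write
$\reg u=\lim_{y\to0}\big(u(y)-\frac1{4\pi|y|}\big)$.

For $|\ld|\le M$, let $\mathcal C_\ld$ be the positively oriented rectangle with
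vertices $\ld\pm i$ and $z_0\pm i$. On it we put $\eta(z)=|\operatorname{Im}z|$ on
the right side and $\eta(z)=1$ on the other sides. Thus
$\|(H-z)^{-1}\|\le1/\eta(z)$.

\begin{lem}\label{param}
The limit $G(z)=\reg g_z$ exists. If $(u,r)$ is a parametrix at $z$ and $(u^*,r^*)$
is one at $\bar z$, then
\begin{equation}\label{G-id}
 G(z)=\reg u-\langle u^*,r\rangle+\langle r^*,(H-z)^{-1}r\rangle .
\end{equation}
Moreover, for $|\ld|\le M$,
\begin{equation}\label{contour}
 \rho(0;H,\ld)=-\frac1{2\pi i}\oint_{\mathcal C_\ld}(\ld-z)^\gamma G(z)\,dz .
\end{equation}
\end{lem}

\begin{proof}
The identity $\langle u,(H_\Ab-\bar z)v\rangle=v(0)+\langle r,v\rangle$ extends by
density from smooth $v$ to $v\in H^2_{\rm loc}(O)$. Taking $v=(H-\bar z)^{-1}\psi$
gives $g_z=u-(H-z)^{-1}r$. The last term is continuous at $0$, so the choice
$u=\Gamma$ shows that $G(z)$ exists. For any parametrix we then have
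$G(z)=\reg u-\langle g_{\bar z},r\rangle$. Substituting
$g_{\bar z}=u^*-(H-\bar z)^{-1}r^*$ gives \eqref{G-id}.

The resolvent identity reads $g_z-g_{z_0}=(z-z_0)(H-z)^{-1}g_{z_0}$. Evaluating at
$0$, we get
\[
 G(z)-G(z_0)=\int\Big(\frac1{E-z}-\frac1{E-z_0}\Big)\mu^0(dE).
\]
The integrand is $O(\eta(z)^{-1}(E-z_0)^{-2})$ on $\mathcal C_\ld$. Since
$\gamma>0$, Fubini's theorem and Cauchy's formula give \eqref{contour}.
\end{proof}

From now on $\ve=h^{1/2}\le1$. The dilation $x=\ve y$ transforms
$h^{-1}\mathcal P_h$ into the operator $H_\ve$ in $L^2(\ve^{-1}\Omega)$ given by
\eqref{form} with $h=1$, potential $\ve^{-1}\Ab(\ve y)$ and coefficient
$\tau(\ve y)$. Its magnetic field is $\Bb(\ve y)$.

\begin{lem}\label{bound}
The operators $H_\ve$ are bounded from below uniformly in $\ve$, and
$\rho(y;H_\ve,\ld)\le C$ uniformly in $\ve$, $y$ and bounded $\ld$. The same is
true for $\mathscr P_{\theta,\tau}$, uniformly in $\theta$, for bounded $\tau$ and
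for $\tau=\infty$.
\end{lem}

The proof is in Appendix~\ref{appA}.

\section{Model operator in the whole space}\label{s3}

Write $y=(p,y_3)$ with $p\in\R^2$, and put $p^\perp=(-p_2,p_1)$. Let $\beta\ge b$
range over a bounded set, and let $\Ab_0=(\frac\beta2p^\perp,0)$. The operator
$H_{\Ab_0}$ in $L^2(\R^3)$ equals $\mathsf N_\beta-\partial_{y_3}^2$, where
$\mathsf N_\beta=(-i\nabla_p+\frac\beta2p^\perp)^2$. Let $g_z^0$ and $G_0(z)$ be its
Green function with pole $0$ and the corresponding regular part. With the Laguerre
polynomials $\mathsf L_k$, put
\[
 \ld_k=(2k+1)\beta,\qquad
 \Phi_k(p;\beta)=\frac\beta{2\pi}\,\mathsf L_k\Big(\frac{\beta|p|^2}2\Big)e^{-\beta|p|^2/4}.
\]
The function $\Phi_k$ is the kernel at $(p,0)$ of the $k$-th Landau projection.
These functions are mutually orthogonal, $\mathsf N_\beta\Phi_k=\ld_k\Phi_k$ and
$\Phi_k(0)=\beta/2\pi$. The Fourier transform in $y_3$ gives
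\begin{equation}\label{rho0}
 \rho(0;H_{\Ab_0},\ld)=\frac\beta{4\pi^2}\sum_k\int_\R(\ld-\ld_k-\xi^2)_+^\gamma d\xi
 =\beta^{\gamma+3/2}W_\gamma(\ld/\beta).
\end{equation}
We fix an integer $K\ge0$ with $(2K+3)b\ge M+1$. Square roots have positive real
part.

\begin{lem}\label{green0}
For $\re z\le M$ and $z\notin[\beta,\infty)$,
\begin{equation}\label{g0}
 g^0_z(y)=g_z^\infty(y)+\sum_{k\le K}\Phi_k(p)\,\frac{e^{-\sqrt{\ld_k-z}\,|y_3|}}{2\sqrt{\ld_k-z}} .
\end{equation}
Here $g_z^\infty$ is even,
$(H_{\Ab_0}-z)g_z^\infty=\delta_0-\sum_{k\le K}\Phi_k(p)\delta(y_3)$, and for every
$n$, uniformly in $z$,
\begin{equation}\label{ginf}
 |g_z^\infty|+|y|\,|\nabla g_z^\infty|\le C_n|y|^{-1}\langle y\rangle^{-n}.
\end{equation}
For $z\in\mathcal C_\ld$, the function $g_z^0$ satisfies \eqref{ginf} with
$C_n\eta(z)^{-n-3}$ in place of $C_n$.
\end{lem}

\begin{proof}
Define
\[
 g_z^\infty(y)=\int_0^\infty e^{tz}\,\frac{e^{-y_3^2/4t}}{\sqrt{4\pi t}}\sum_{k>K}e^{-t\ld_k}\Phi_k(p)\,dt .
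\]
The Schwartz seminorms of $\Phi_k$ grow polynomially in $k$. So for $t\ge1$ the sum
is $O(e^{-(M+1)t})$ in the Schwartz space, and this part of the integral is a
Schwartz function. For $t\le1$ we use Mehler's formula
\[
 \sum_{k\ge0}e^{-t\ld_k}\Phi_k(p)=\frac\beta{4\pi\sinh\beta t}\,e^{-\frac\beta4\coth(\beta t)|p|^2}.
\]
The contribution of the right side is dominated by the free heat kernel, and its
gradient by $C|y|/t$ times that kernel. The $K+1$ terms to be subtracted contribute
Lipschitz functions which decay rapidly together with their gradients. This proves
\eqref{ginf}.

For $\re z<0$, \eqref{g0} is the Laplace transform of the heat kernel, and it
extends by analyticity. The equation for $g_z^\infty$ follows from \eqref{g0}. The
last claim follows from $\re\sqrt{\ld_k-z}\ge c\,\eta(z)$.
\end{proof}

\section{Approximation of the Green function}\label{s4}

In this section $H\ge-M$, $|\ld|\le M$, and $d$ is large. We assume that
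\begin{equation}\label{Hd}
 H\text{ coincides with }H_\Ab\text{ on }\mathcal B_d(0),\quad\text{where }\
 |\Bb|\ge b\ \text{ and }\ |\partial^\alpha\Bb|\le M_\alpha d^{-|\alpha|}\ \text{ for all }\alpha .
\end{equation}
Nothing is assumed outside the ball. Constants depend only on $b$, $M$ and finitely
many $M_\alpha$. After a rotation and a gauge transformation,
\[
 \Bb(0)=(0,0,\beta),\qquad \Ab(y)=\int_0^1t\,\Bb(ty)\times y\,dt .
\]
By Taylor's formula, for $|\alpha|\le1$,
\begin{equation}\label{taylor}
 |\partial^\alpha(\Ab-\Ab_0)|\le Cd^{-1}|y|^{2-|\alpha|},\qquad
 |\partial^\alpha(\Ab-\Ab_0-\Ab_1)|\le Cd^{-2}|y|^{3-|\alpha|},
\end{equation}
where $\Ab_1$ is a homogeneous quadratic polynomial with coefficients $O(d^{-1})$.

\subsection{Away from the real axis}
The first estimate rests on a cancellation by parity, which is used in two
dimensions in \cite[Section~2]{CFFH}.

\begin{lem}\label{smooth}
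There is an absolute constant $N\ge1$ such that
$|G(z)-G_0(z)|\le Cd^{-2}\eta(z)^{-N}$ for $z\in\mathcal C_\ld\setminus\{\ld\}$.
\end{lem}

\begin{proof}
Take $u=\omega(|y|/d)g_z^0$ and $u^*=\omega(|y|/d)g^0_{\bar z}$. Both are even, and
$\reg u=G_0(z)$. The part of $H_\Ab-H_{\Ab_0}$ which is linear in $\Ab_1$ is
\[
 V_1=-2i\Ab_1\cdot\nabla-i\operatorname{div}\Ab_1+2\Ab_1\cdot\Ab_0 .
\]
It maps even functions to odd ones. By \eqref{taylor} and Lemma~\ref{green0} with
$n=10$, we have $r=\omega(|y|/d)V_1g_z^0+r'$, where
\[
 \|u\|+d\,\|r\|+d^2\|r'\|\le C\eta(z)^{-13}.
\]
The same bounds hold for $u^*$ and $r^*$. By parity
$\langle u^*,r\rangle=\langle u^*,r'\rangle$, and \eqref{G-id} gives the result.
\end{proof}

\subsection{Coordinates along a field line}
Let $\xb(s)$ solve $\xb'=(\Bb/|\Bb|)(\xb)$ with $\xb(0)=0$, and put
$\beta(s)=|\Bb(\xb(s))|$. Let $n_1(s),n_2(s)$ solve $n_j'=-(n_j\cdot\xb'')\xb'$,
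starting from the first two basis vectors. Then $(n_1,n_2,\xb')$ is a direct
orthonormal frame. We use the tubular coordinates familiar from quantum waveguides
\cite{DE},
\[
 Y(p,s)=\xb(s)+p_1n_1(s)+p_2n_2(s),\qquad m(p,s)=1-(p_1n_1+p_2n_2)\cdot\xb''(s).
\]
By \eqref{Hd}, the map $d^{-1}Y(d\,\cdot)$ has bounded derivatives near the origin,
and its differential at the origin is the identity. Hence, for some $c_0\in(0,1)$,
$Y$ is a diffeomorphism from $\mathcal T=\{|p|<c_0d,\ |s|<c_0d\}$ onto an open
subset of $\mathcal B_d(0)$, and $\frac12\le m\le2$ on $\mathcal T$. The Euclidean
metric becomes $dp^2+m^2ds^2$. Note that $Y(p,0)=(p,0)$ and $|m-1|\le C|p|/d$.

\begin{lem}\label{tube}
There is a smooth real function $\varphi$ on $\mathcal T$ with $\varphi(p,0)=0$
such that the unitary map $\mathcal U$ defined by
$(\mathcal U\psi)\circ Y=e^{-i\varphi}m^{-1/2}\psi$ satisfies
\[
 \mathcal U^{-1}H_\Ab\,\mathcal U=\mathsf N_{\beta(s)}+\mathcal V-m^{-2}\partial_s^2+f_1\partial_s+f_0 .
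\]
Here $|f_1|\le Cd^{-1}\langle p\rangle^2$ and $|f_0|\le Cd^{-2}\langle p\rangle^4$,
and $\mathcal V$ is a first order differential operator in $p$ whose coefficients
are bounded by
\[
 C\Big(\big|\nabla|\Bb|\big|(\xb(s))+d^{-2}\Big)\langle p\rangle^4 .
\]
\end{lem}

\begin{proof}
Regard $\Ab$ as a one-form. Let $F_{12},F_{1s},F_{2s}$ be the components of
$Y^*(\mathrm d\Ab)$. Their derivatives of order $j$ are $O(d^{-j})$. Since $\Bb$ is
tangent to the curve, $F_{js}(0,s)=0$. Since $F_{12}=\Bb(Y)\cdot\xb'(s)$, we have
\begin{equation}\label{F12}
 F_{12}(0,s)=\beta(s),\qquad\partial_{p_j}F_{12}(0,s)=n_j\cdot\nabla|\Bb|(\xb(s)).
\end{equation}
Let $\varphi(p,s)$ be the integral of $Y^*\Ab$ along the segments from $(0,0)$ to
$(0,s)$ and from $(0,s)$ to $(p,s)$. Then $\varphi(p,0)=0$, because
$y\cdot\Ab(y)=0$. The form $\widetilde A=Y^*\Ab-\mathrm d\varphi$ vanishes at $p=0$
and annihilates $p\cdot\partial_p$. Therefore
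\[
 \widetilde A_p=p^\perp\int_0^1tF_{12}(tp,s)\,dt,\qquad
 \widetilde A_s=\sum_{j=1,2}p_j\int_0^1F_{js}(tp,s)\,dt .
\]
In particular $|\widetilde A_s|+d\,|\partial_s\widetilde A_s|\le Cd^{-1}|p|^2$. In
the new coordinates and gauge, conjugation by $m^{1/2}$ gives
\[
 \mathcal U^{-1}H_\Ab\,\mathcal U=(-i\nabla_p+\widetilde A_p)^2
 +(-i\partial_s+\widetilde A_s)m^{-2}(-i\partial_s+\widetilde A_s)+V,
\]
with $V=m^{-1/2}(\Delta_p+\partial_sm^{-2}\partial_s)m^{1/2}=O(d^{-2})$. By
\eqref{F12} and Taylor's formula, the first term is
$\mathsf N_{\beta(s)}+\mathcal V$. Expanding the second term and using
$|\partial_sm|\le Cd^{-2}|p|$ gives the bounds on $f_0$ and $f_1$.
\end{proof}

\subsection{Up to the real axis}
Put $q_k(y)=(2k+1)|\Bb(y)|-\ld$. We call a length $\ell\ge1$ \emph{admissible at
$x$} if
\begin{equation}\label{adm}
 \ell\sup_{\mathcal B_\ell(x)}|\nabla q_k|\le\tfrac12\big(|q_k(x)|+\ell^{-2}\big)\qquad\text{for }0\le k\le K .
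\end{equation}

\begin{pro}\label{line}
If $\ell\le c_0d$ is admissible at $0$, then
\[
 |G(\ld\pm i\eta)-G_0(\ld\pm i\eta)|\le\frac C{\ell\eta}\qquad\text{for }0<\eta\le1 .
\]
\end{pro}

\begin{proof}
We construct a parametrix at $z=\ld+i\eta$. Replacing $\kappa_k$ below by
$\overline{\kappa_k}$ and $g^\infty_z$ by $g_{\bar z}^\infty$ gives one at $\bar z$
with the same bounds, which we mark by a star. The two signs play symmetric roles.

\smallskip\noindent\emph{Step 1: the one-dimensional problem.}
For $k\le K$ and $|s|\le\ell$, put
\[
 \kappa_k(s)=\big(q_k(\xb(s))-i\eta-i\ell^{-2}\big)^{1/2},\qquad
 a_k=\big(|q_k(0)|+\eta+\ell^{-2}\big)^{1/2}.
\]
We have
\begin{equation}\label{ak}
 d^{-1}\le\ell^{-1}\le a_k\le C,\qquad a_k\ge\eta^{1/2}.
\end{equation}
By \eqref{adm}, $|q_k(\xb(s))-q_k(0)|\le a_k^2/2$ and
$|\nabla q_k(\xb(s))|\le a_k^2/(2\ell)$. Since also
$2\re\kappa_k\,|\operatorname{Im}\kappa_k|\ge\eta$, it follows that
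\[
 ca_k\le|\kappa_k|\le Ca_k,\qquad|\kappa_k'|\le Ca_k/\ell,\qquad\re\kappa_k\ge c\eta/a_k .
\]
Define
\[
 w_k(s)=\frac{\omega(s/\ell)}{2\kappa_k(0)}\exp\Big(-\sgn s\int_0^s\kappa_k\Big),\qquad
 Z_k(s)=a_k^{-1}e^{-c\eta|s|/a_k}\,\mathbf 1_{\{|s|\le\ell\}}.
\]
The derivative $w_k'$ jumps by $-1$ at $s=0$. Differentiating, and using
$\ell^{-2}\le a_k/\ell$, we find
\begin{gather}
 |w_k|\le CZ_k,\qquad|w_k'|\le Ca_kZ_k,\qquad|w_k''+\delta(s)|\le Ca_k^2Z_k,\label{w1}\\
 -w_k''+\big((2k+1)\beta(s)-z\big)w_k=\delta(s)+O\big(a_k\ell^{-1}Z_k\big).\label{w2}
\end{gather}
Moreover $\|Z_k\|^2\le Ca_k^{-2}\min(\ell,a_k/\eta)$.

\smallskip\noindent\emph{Step 2: the levels $k\le K$.}
Write $\omega_d(p)=\omega(|p|/c_0d)$ and $m_0(p)=m(p,0)$, and set
\[
 u_k=\mathcal U\big[\omega_d(p)\,\Phi_k(p;\beta(s))\,w_k(s)\big].
\]
We apply Lemma~\ref{tube}. The terms $\mathsf N_{\beta(s)}-z$ and $-\partial_s^2$
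are handled by \eqref{w2}. The term $-m^{-2}w_k''$ produces the source
$m_0^{-2}\omega_d\Phi_k\delta(s)$. By \eqref{w1}, each remaining term is bounded by
$Ce^{-c|p|^2}Z_k(s)$ times one of the following factors:
\begin{itemize}
\item $a_k^2/\ell+d^{-2}$ for $\mathcal V$, because $|\nabla|\Bb||\le|\nabla q_k|$;
\item $a_k^2/d$ for $(m^{-2}-1)(w_k''+\delta)$;
\item $a_k/d$ for $f_1w_k'$ and $(\partial_s\Phi_k)w_k'$;
\item $d^{-2}$ for $f_0$, $f_1\partial_s\Phi_k$, $\partial_s^2\Phi_k$ and the
derivatives of $\omega_d$.
\end{itemize}
By \eqref{ak}, all these factors are $O(a_k/\ell)$. We return to the variable $y$,
recalling that the Jacobian is $m$ and that $\varphi(p,0)=0$. This gives
\[
 (H_\Ab-z)u_k=S_k+r_k,\qquad S_k=m_0^{-3/2}\omega_d\,\Phi_k(p;\beta)\,\delta(y_3),
\]
where
\begin{equation}\label{ur}
 \|u_k\|^2\le\frac C{a_k\eta},\qquad
 \|r_k\|^2\le C\min\Big(\frac1\ell,\frac{a_k}{\ell^2\eta}\Big).
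\end{equation}

\smallskip\noindent\emph{Step 3: the levels $k>K$.}
Put $\psi(p)=(1-m_0^{-3/2})\,\omega_d\sum_{k\le K}\Phi_k(p;\beta)$. This function and
its first two derivatives are $O(d^{-1}e^{-c|p|^2})$. Set
\[
 u_\infty=\omega(|y|/c_0d)\,g_z^\infty-\tfrac12\psi(p)\,|y_3|\,\omega(y_3).
\]
Under $H_\Ab-z$, the second term gives $\psi(p)\delta(y_3)$ plus a function of norm
$O(d^{-1})$. Lemma~\ref{green0} and \eqref{taylor} therefore yield
\begin{equation}\label{uinf}
 (H_\Ab-z)u_\infty=\delta_0-\sum_{k\le K}S_k+r_\infty,\qquad\|u_\infty\|\le C,\quad\|r_\infty\|\le C/d .
\end{equation}
Thus $u=u_\infty+\sum_{k\le K}u_k$ and $r=r_\infty+\sum_{k\le K}r_k$ form a
parametrix.

\smallskip\noindent\emph{Step 4: the three terms in \eqref{G-id}.}
By \eqref{g0},
\[
 \reg u-G_0(z)=\frac\beta{4\pi}\sum_{k\le K}\Big[\big(q_k(0)-i\eta-i\ell^{-2}\big)^{-1/2}-\big(q_k(0)-i\eta\big)^{-1/2}\Big].
\]
Each bracket is bounded by
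\[
 \frac12\int_\eta^{\eta+\ell^{-2}}t^{-3/2}dt\le\min\big(\eta^{-1/2},\ell^{-2}\eta^{-3/2}\big)\le\frac1{\ell\eta}.
\]
The last term in \eqref{G-id} is at most $\|r^*\|\|r\|/\eta\le C/(\ell\eta)$.

It remains to bound $\langle u_j^*,r_k\rangle$ for $j,k\in\{0,\dots,K,\infty\}$. By
\eqref{ak}, \eqref{ur} and \eqref{uinf}, every $\|u_j^*\|$ is $O(\eta^{-3/4})$ and
every $\|r_k\|$ is $O(\ell^{-1}\eta^{-1/2})$. With \eqref{uinf}, this settles the
cases $k=\infty$ and $j=\infty$. If $j,k\le K$ and $a_k\le a_j$, then \eqref{ur}
gives
\[
 \|u_j^*\|\|r_k\|\le\frac C{\ell\eta}\Big(\frac{a_k}{a_j}\Big)^{1/2}\le\frac C{\ell\eta}.
\]
Finally, let $a_k>a_j$, so that $j\ne k$. The functions $u_j^*$ and $u_k$ are
Lipschitz with compact support, so we may move $H_\Ab-z$ from one to the other:
\[
 \langle u_j^*,r_k\rangle=\langle r_j^*,u_k\rangle+\langle S_j,u_k\rangle-\langle u_j^*,S_k\rangle
 =\langle r_j^*,u_k\rangle+\big(w_k(0)-w_j(0)\big)\int m_0^{-2}\omega_d^2\,\Phi_j\Phi_k\,dp .
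\]
The first term is $O((\ell\eta)^{-1})$, as in the previous case with $j$ and $k$
exchanged. The integral is $O(d^{-1})$ because $\Phi_j\perp\Phi_k$, and
$|w_j(0)|+|w_k(0)|\le C\eta^{-1/2}$. This completes the proof.
\end{proof}

\section{The interior estimate}\label{s5}

Admissible lengths can be short near the sets $\{q_k=0\}$. The next lemma shows
that they are long on average, however degenerate these sets are. It is proved in
Appendix~\ref{appB}.

\begin{lem}\label{scale}
Let $0<\varsigma<\frac12$, and let $\Bb$ satisfy the bounds in \eqref{Hd} on
$\mathcal B_{2d}(x_0)$. For large $d$, there is a measurable function
$\ell:\mathcal B_d(x_0)\to[1,d^{1-2\varsigma}]$ such that $\ell(x)$ is admissible at
$x$ and
\[
 \int_{\mathcal B_d(x_0)}\frac{dx}{\ell(x)}\le C_\varsigma\,d^{2+2\varsigma}\log d .
\]
\end{lem}

\begin{thm}\label{interior}
For every $\gamma>0$ there are $\varsigma,d_0,C>0$ with the following property. Let
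$d\ge d_0$, $H\ge-M$ and $|\ld|\le M$, and suppose that \eqref{Hd} holds with
$\mathcal B_{2d}(x_0)$ in place of $\mathcal B_d(0)$. Then
\[
 \int_{\mathcal B_d(x_0)}\Big|\rho(x;H,\ld)-|\Bb(x)|^{\gamma+3/2}\,W_\gamma\big(\ld/|\Bb(x)|\big)\Big|\,dx\le Cd^{2-\varsigma}.
\]
The constants depend only on $\gamma$, $b$, $M$ and finitely many $M_\alpha$.
\end{thm}

\begin{proof}
Put $\varsigma=\min(\gamma,1)/(8N)$ and $\eta_1=d^{-1/(2N)}$, with $N$ from
Lemma~\ref{smooth}. Section~\ref{s4} applies at each $x\in\mathcal B_d(x_0)$. By
\eqref{contour} and \eqref{rho0}, the integrand is at most
\[
 \frac1{2\pi}\oint_{\mathcal C_\ld}|\ld-z|^\gamma\,|G(z)-G_0(z)|\,|dz| .
\]
We use Proposition~\ref{line} where $\eta(z)\le\eta_1$, with $\ell(x)$ from
Lemma~\ref{scale}, and Lemma~\ref{smooth} elsewhere. This gives the bound
\[
 \frac C{\ell(x)}\int_0^{\eta_1}\eta^{\gamma-1}d\eta+Cd^{-2}\eta_1^{-N}
 \le\frac{Cd^{-4\varsigma}}{\ell(x)}+Cd^{-3/2}.
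\]
Its integral over the ball is
$O(d^{2-2\varsigma}\log d+d^{3/2})=O(d^{2-\varsigma})$.
\end{proof}

\section{Model operator in the half-space}\label{s6}

\begin{lem}\label{half}
The integrand in \eqref{def-E} is bounded, and for $T\ge1$
\[
 \int_T^\infty|\rho_{\theta,\tau}(t;\ld)-W_\gamma(\ld)|\,dt\le CT^{-\varsigma}.
\]
Both bounds are uniform in $\theta$ and in bounded $\ld$, for bounded $\tau$ and for
$\tau=\infty$.
\end{lem}

\begin{proof}
Boundedness follows from Lemma~\ref{bound}. For large $t_0$, apply
Theorem~\ref{interior} with $d=t_0/2$ and a center at height $t_0$. The integrand
depends only on $t$, so its absolute value has integral $O(t_0^{-\varsigma})$ over
$|t-t_0|<t_0/4$. It remains to sum over a geometric sequence of values of $t_0$.
\end{proof}

Up to and including the lowest Landau level, the Neumann density has an explicit
form.

\begin{lem}\label{explicit}
For $\ld\le1$,
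\[
 E_\gamma(\theta,\ld,0)=
 \begin{cases}
 \dfrac{L_\gamma}{2\pi}\displaystyle\int_0^\infty(\mu_1(\xi)-\ld)_-^{\gamma+1/2}d\xi&\text{if }\theta=0,\\[3mm]
 \dfrac{\sin\theta}{2\pi}\displaystyle\sum_j(\zeta_j(\theta)-\ld)_-^\gamma&\text{if }0<\theta\le\pi/2 .
 \end{cases}
\]
\end{lem}

\begin{proof}
Here $W_\gamma(\ld)=0$. If $\theta>0$, the Fourier transform in $r$ decomposes
$\mathscr P_{\theta,0}$ into translates of $\mathcal L(\theta)$ by $\xi/\sin\theta$
in the variable $s$. With orthonormal eigenfunctions $v_j$ of $\mathcal L(\theta)$,
\[
 \rho_{\theta,0}(t;\ld)=\frac1{2\pi}\sum_j(\zeta_j(\theta)-\ld)_-^\gamma\int_\R\Big|v_j\Big(s-\frac\xi{\sin\theta},t\Big)\Big|^2d\xi ,
\]
and we integrate in $t$. If $\theta=0$, the Fourier transform in $(r,s)$ gives in
the same way
\[
 E_\gamma(0,\ld,0)=\frac1{4\pi^2}\sum_j\int_{\R^2}\big(\mu_j(\xi)+\xi'^2-\ld\big)_-^\gamma\,d\xi\,d\xi' .
\]
We have $\mu_2(\xi)>1$ for all $\xi$, and $\mu_1(\xi)>1$ for $\xi<0$ (see
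\cite{FH,Fr}). Integration in $\xi'$ finishes the proof.
\end{proof}

\section{Boundary coordinates}\label{s7}

Each boundary point has a neighborhood $O$ in which, after a rigid motion, $\Omega$
is given by $x_3>\phi(x')$, with $\phi$ Lipschitz on $\R^2$. Put
$J=(1+|\nabla\phi|^2)^{1/2}$, so that $d\sigma=J\,dx'$, and let
$\mathbf e_3=(0,0,1)$.

\begin{lem}\label{blow}
Let $\ve\to0$ and $\Lambda_\ve\to\Lambda$. For almost every
$x_0=(x_0',\phi(x_0'))\in O$ and every $t>0$,
\[
 \rho\big(\ve^{-1}x_0+t\mathbf e_3;H_\ve,\Lambda_\ve\big)\longrightarrow
 \beta^{\gamma+3/2}\rho_{\theta(x_0),\,\tau(x_0)/\sqrt\beta}\Big(\frac{\sqrt\beta\,t}{J(x_0')};\frac\Lambda\beta\Big),
 \qquad\beta=|\Bb(x_0)| .
\]
\end{lem}

\begin{proof}
We take $x_0'$ to be a point of differentiability of $\phi$ and a Lebesgue point of
$\nabla\phi$. Unless $\tau\equiv\infty$, we also take it to be a Lebesgue point of
$\tilde\tau(x')=\tau(x',\phi(x'))J(x')$. Translate so that $x_0=0$. The functions
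$\phi_\ve(y')=\ve^{-1}\phi(\ve y')$ converge to
$\phi_*(y')=\nabla\phi(0)\cdot y'$ locally uniformly, and their gradients converge
boundedly and in $L^2_{\rm loc}$.

Let $y_*=t\mathbf e_3$. For $H_\ve$ we use the radial gauge $\Ab_\ve$ centered at
$y_*$. It converges in $C^1_{\rm loc}$ to $\Ab_*=\frac12\Bb(0)\times(y-y_*)$. Let
$H_*$ be the operator in $U_*=\{y_3>\phi_*(y')\}$ with potential $\Ab_*$ and
boundary coefficient $\tau(0)$. The claimed limit equals $\rho(y_*;H_*,\Lambda)$, as
one sees by a rotation, a dilation, a change of gauge and, if necessary, complex
conjugation.

Let $G_\ve$ and $G_*$ be the regular parts of the Green functions with pole $y_*$.
In \eqref{G-id} we take $u=u^*=\Gamma(\cdot-y_*)$, with $\Gamma$ from \eqref{Gamma}
and $r_0$ small and fixed. This shows that $|G_\ve(z)|\le C/\eta(z)$ on
$\mathcal C_{\Lambda_\ve}$. By \eqref{contour} and dominated convergence, it
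suffices to prove that $G_\ve(z_\ve)\to G_*(z)$ whenever $z_\ve\to z\notin\R$. The
residuals $r_\ve,r_\ve^*$ are supported in a fixed compact subset of $U_*$, and they
converge in $L^2$ to the residuals $r,r^*$ for $H_*$. So we only have to show that
\begin{equation}\label{goal}
 \langle r_\ve^*,v_\ve\rangle\to\langle r^*,(H_*-z)^{-1}r\rangle,\qquad v_\ve=(H_\ve-z_\ve)^{-1}r_\ve .
\end{equation}

By the trace inequality \eqref{sob},
$\|v_\ve\|+\|(-i\nabla+\Ab_\ve)v_\ve\|\le C$. Consider the shears
\[
 T_\ve(y)=\big(y',\,y_3+\phi_\ve(y')-\phi_*(y')\big).
\]
They preserve volume. On every fixed ball, for small $\ve$, they map $U_*$ into
$\ve^{-1}\Omega$ and boundary into boundary. They tend to the identity locally
uniformly, and $(DT_\ve)^{\pm1}\to I$ boundedly and in $L^2_{\rm loc}$. Along a
subsequence, $v_\ve\circ T_\ve$ therefore converges to some $v$ weakly in
$H^1(U_*\cap\mathcal B_R(0))$ for every $R$. The functions and their boundary
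traces converge strongly in $L^2_{\rm loc}$. By lower semicontinuity $v$ and
$(-i\nabla+\Ab_*)v$ lie in $L^2(U_*)$, and $v$ has zero trace in the Dirichlet case.
Thus $v$ is in the form domain of $H_*$.

Test the equation for $v_\ve$ against $\psi\circ T_\ve^{-1}$, where
$\psi\in C_c^\infty(\R^3)$, or $\psi\in C_c^\infty(U_*)$ in the Dirichlet case, and
change variables by $T_\ve$. Every volume term passes to the limit, being the
product of a weakly and a strongly convergent factor. The boundary term passes to
the limit because $\tilde\tau(\ve\,\cdot)\to\tilde\tau(0)$ boundedly and in
$L^2_{\rm loc}$. The test functions form a core for the form of $H_*$, so
$v=(H_*-z)^{-1}r$. Since $r_\ve^*\circ T_\ve\to r^*$ in $L^2$, and the limit does
not depend on the subsequence, \eqref{goal} follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s8}

Let $\ve\to0$ and $\Lambda_\ve\to\Lambda$ be arbitrary sequences, and put
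\[
 \mathcal R_\ve(y)=\rho(y;H_\ve,\Lambda_\ve)-|\Bb(\ve y)|^{\gamma+3/2}\,W_\gamma\big(\Lambda_\ve/|\Bb(\ve y)|\big).
\]
We shall prove that
\begin{equation}\label{claim}
 \ve^2\int_{\ve^{-1}\Omega}\chi(\ve y)^2\,\mathcal R_\ve(y)\,dy\longrightarrow
 \int_{\partial\Omega}\chi^2|\Bb|^{\gamma+1}E_\gamma\Big(\theta,\frac\Lambda{|\Bb|},\frac\tau{|\Bb|^{1/2}}\Big)d\sigma .
\end{equation}
By scaling, this gives \eqref{main-for}. Convergence along all such sequences
implies that the limit is continuous in $\Lambda$ and that the convergence is
locally uniform.

\subsection{The bulk}
Let $\mathsf d(y)=\dist(y,\ve^{-1}\partial\Omega)$ and $2d_0\le L\le\ve^{-1}$. Since
the boundary is compact and Lipschitz, the layer $\{L\le\mathsf d<2L\}$ is covered
by $C(\ve L)^{-2}$ balls of radius $L/2$ centered in it. The derivatives of order
$j$ of $\Bb(\ve\,\cdot)$ are $O(\ve^j)=O(L^{-j})$ on the doubled balls. So
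Theorem~\ref{interior} applies to each ball with $d=L/2$, and gives
\[
 \ve^2\int_{\{L\le\mathsf d<2L\}}|\mathcal R_\ve|\,dy\le CL^{-\varsigma}.
\]
In the same way, the set $\{\mathsf d\ge\ve^{-1},\ \ve y\in\operatorname{supp}\chi\}$
is covered by $O(1)$ balls of radius $1/(2\ve)$ and contributes $O(\ve^\varsigma)$.
Summing over dyadic values of $L$, we obtain
\begin{equation}\label{tail}
 \ve^2\int_{\{\mathsf d\ge T\}}\chi(\ve y)^2|\mathcal R_\ve|\,dy\le CT^{-\varsigma}\qquad\text{for }2d_0\le T\le\ve^{-1}.
\end{equation}

\subsection{The boundary layer}
By a partition of unity, $\chi^2=\chi_0+\sum_l\chi_l$ on $\overline\Omega$. Here the
sum is finite, the terms are continuous and non-negative, $\chi_0$ has compact
support in $\Omega$, and each $\chi_l$ has compact support in a chart of
Section~\ref{s7}. By \eqref{tail}, $\chi_0$ does not contribute to the limit in
\eqref{claim}. The contribution of $\chi_l$ is
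\[
 \int_{\R^2}\int_0^\infty\chi_l\big(x',\phi(x')+\ve t\big)\,
 \mathcal R_\ve\big(\ve^{-1}(x',\phi(x'))+t\mathbf e_3\big)\,dt\,dx' .
\]
On the support of the integrand we have $\mathsf d\ge ct$. By \eqref{tail}, the part
$t>T$ is $O(T^{-\varsigma})$ for large fixed $T$, uniformly in small $\ve$. By
Lemmas~\ref{bound} and~\ref{blow} and dominated convergence, the part $t<T$ tends
to
\[
 \int_{\R^2}\chi_l\,\beta^{\gamma+3/2}\int_0^T\Big[\rho_{\theta,\tau/\sqrt\beta}\Big(\frac{\sqrt\beta\,t}J;\frac\Lambda\beta\Big)-W_\gamma\Big(\frac\Lambda\beta\Big)\Big]dt\,dx' ,
\]
where $\chi_l$, $\beta=|\Bb|$, $\theta$ and $\tau$ are evaluated at $(x',\phi(x'))$.
We let $T\to\infty$, using Lemma~\ref{half}. The inner integral tends to
$J\beta^{-1/2}E_\gamma(\theta,\Lambda/\beta,\tau/\sqrt\beta)$. Since
$J\,dx'=d\sigma$, summation over $l$ proves \eqref{claim}.

\subsection{Removing the cut-off in exterior domains}
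Assume \eqref{ext} and $\Lambda<\Lambda_\infty$. By Persson's lemma, the spectrum of
$\mathcal P_h$ below $\Lambda_\infty h$ is discrete. Let $u$ be an eigenfunction
with eigenvalue $e\le\Lambda h$, and let $f(x)=\min((|x|-R)_+,1)$. The identity
$\mathcal Q_h(fu)=e\|fu\|^2+h^2\||\nabla f|u\|^2$ and \eqref{ext} give
\[
 (\Lambda_\infty-\Lambda)\|fu\|^2\le h\int_{\{|x|<R+1\}}|u|^2dx .
\]
Choose $0\le\chi\le1$ with $\chi=1$ on $\{|x|\le R+1\}$. Then
$\|u\|^2-\|\chi u\|^2\le Ch\|\chi u\|^2$. Summing over the eigenfunctions, we get
\[
 0\le\Tr(\mathcal P_h-\Lambda h)_-^\gamma-\Tr\big[\chi(\mathcal P_h-\Lambda h)_-^\gamma\chi\big]
 \le Ch\cdot h^{\gamma-3/2}=o(h^{\gamma-1}).
\]
The right side of \eqref{main-for} is unchanged when $\chi$ is replaced by $1$,
since $W_\gamma(\Lambda/|\Bb|)=0$ for $|x|>R$. This completes the proof of
Theorem~\ref{main}.\qed

\subsection{Proof of Corollary~\ref{cor}}
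Take $\gamma=1$ and $\Lambda\le b$. The bulk term in \eqref{main-for} vanishes. By
Lemma~\ref{explicit} and $L_1/2\pi=1/(3\pi^2)$, we have
$E_1(\theta,\ld,0)=E(\theta,\ld)$ for $\ld\le1$.\qed

\subsection{Proof of Proposition~\ref{sharp}}
The eigenvalues of $h^{-1}\mathcal P_h$ are $\nu_j(\ve)+\pi^2\ve^2k^2$ with
$j,k\ge1$. Here $\nu_j(\ve)>1$ are the Dirichlet eigenvalues of $\mathsf N_1$ in the
disc of radius $1/\ve$, and they do not increase when $\ve$ decreases. Consider the
functions
\[
 \omega(\ve|p|)\,(p_1-ip_2)^je^{-|p|^2/4},\qquad0\le j\le\ve^{-2}/16 .
\]
They have distinct angular momenta, and their Rayleigh quotients are
$1+O(e^{-c/\ve^2})$. Hence at least $\ve^{-2}/16$ of the $\nu_j(\ve)$ lie below
$1+\ve^4$ when $\ve$ is small. Put
\[
 \ve_n=\frac{\sqrt{\Lambda-1}}{\pi n},\qquad\ve_n'=\frac{\sqrt{\Lambda-1}}{\pi(n+n^{-2})}.
\]
Every pair $(j,k)$ counted by $\mathcal N(\Lambda h)$ at $\ve_n$ is also counted at
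$\ve_n'$. No pair with $k=n$ is counted at $\ve_n$. At least $cn^2$ such pairs are
counted at $\ve_n'$, because $\Lambda-\pi^2\ve_n'^{\,2}n^2\ge1+cn^{-3}$. So
$\mathcal N(\Lambda h)$ increases by at least $cn^2$ from $\ve_n$ to $\ve_n'$,
whereas $C_0\ve^{-3}+C_1\ve^{-2}+o(\ve^{-2})$ changes by $o(n^2)$.\qed

\appendix
\section{Proof of Lemma~\ref{bound}}\label{appA}

On $\ve^{-1}\Omega$ and on the half-space, the inequalities
\begin{equation}\label{sob}
 \|w\|_6\le C\|w\|_{H^1},\qquad\|w\|_{L^2(\text{boundary})}^2\le C\|w\|\,\|w\|_{H^1}
\end{equation}
hold with $C$ independent of $\ve\le1$, by scaling. Let $H$ be one of the operators
in the lemma. The diamagnetic inequality $|\nabla|u||\le|(-i\nabla+\Ab)u|$ and
\eqref{sob} give a uniform lower bound $H\ge-M$.

We now use Moser's iteration. Let $u\in\mathcal D(H)$ with $\|Hu\|+\|u\|=1$. For
$p\ge1$ and $n>0$, test $Hu$ against $\min(|u|,n)^{2p-2}u$ and take the real part.
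For $w=|u|\min(|u|,n)^{p-1}$, the diamagnetic and trace inequalities give
\[
 p^{-1}\|\nabla w\|^2\le\int|Hu|\,|u|^{2p-1}+C\|w\|\,\|w\|_{H^1}.
\]
Hence $\|w\|_{H^1}^2\le Cp^2\int(|Hu|+|u|)|u|^{2p-1}$. Letting $n\to\infty$ and
using \eqref{sob}, we obtain
\[
 \|u\|_{6p}^{2p}\le Cp^2\|u\|_{4p-2}^{2p-1}.
\]
Define $p_0=1$ and $4p_{j+1}-2=6p_j$. Then $p_j\ge(3/2)^j$, so the product
$\prod_j(Cp_j^2)^{1/(2p_j)}$ converges, and $\|u\|_\infty\le C$. It follows that
$\|g_{z_0}\|\le C$ for every pole $x$. This means that
$\int(E-z_0)^{-2}\mu^x(dE)\le C$, which bounds $\rho$.\qed

\section{Proof of Lemma~\ref{scale}}\label{appB}

Put $L_0=d^{1-2\varsigma}$. For $1\le L\le L_0$, let $X_L$ be the set of points of
$\mathcal B_d(x_0)$ at which $L$ is not admissible. We claim that
\begin{equation}\label{XL}
 |X_L|\le Cd^3L/L_0 .
\end{equation}
It suffices to consider one function $q=q_k$. Its derivatives of order $j\ge1$ are
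$O(d^{-j})$. Cover $\mathcal B_d(x_0)$ by $C(d/L_0)^3$ balls of radius $L_0$
centered in it, and fix one of them. Let $P$ be the Taylor polynomial of $q$ at its
center, of degree $n$, where $2\varsigma(n+1)\ge3$. On the doubled ball,
\[
 |q-P|+L_0|\nabla(q-P)|\le C(L_0/d)^{n+1}\le Cd^{-3}\le\tfrac14L^{-2}
\]
for large $d$. So if \eqref{adm} fails for $q$ and $L$ at a point $x$ of the ball,
then
\begin{equation}\label{bad}
 L\sup_{\mathcal B_L(x)}|\nabla P|>\tfrac12|P(x)| .
\end{equation}
Suppose that $C_1L|\partial_j\partial^\alpha P(x)|\le|\partial^\alpha P(x)|$ for all
$j$ and $\alpha$. Then $L^{|\alpha|}|\partial^\alpha P(x)|\le C_1^{-|\alpha|}|P(x)|$.
By Taylor's formula, this contradicts \eqref{bad} once $C_1=C_1(n)$ is large.
Therefore
\[
 C_1L\,|\partial_jQ(x)|>|Q(x)|
\]
for some $j$ and one of the finitely many polynomials $Q=\partial^\alpha P$.

Restrict $Q$ to the line through $x$ parallel to the $j$-th axis. This restriction
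is not constant, and $Q'/Q=\sum_i(x_j-t_i)^{-1}$, where the $t_i$ are its complex
roots, at most $n$ in number. So $x_j$ lies within $nC_1L$ of a root. Such points
have measure at most $2n^2C_1L$ on each line. By Fubini's theorem they have measure
at most $CLL_0^2$ in the ball. Summing over the balls gives \eqref{XL}.

Since $|\nabla q_k|\le C/d$, the length $1$ is admissible everywhere for large $d$.
Let $\ell(x)$ be the largest length in $\{1,2,4,\dots\}\cap[1,L_0]$ that is
admissible at $x$. If $\ell(x)=L\le L_0/2$, then $x\in X_{2L}$. Hence
\[
 \int_{\mathcal B_d(x_0)}\frac{dx}{\ell(x)}\le\frac{Cd^3}{L_0}+\sum_{L=2^j\le L_0/2}\frac{|X_{2L}|}L
 \le Cd^{2+2\varsigma}\log d .
\]
This proves the lemma.\qed

\end{document}
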